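\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\newcommand{\LG}{\mathrm{L}\Gamma}
\newcommand{\tSym}{\overline{\Sym}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sP}{\mathsf{P}}
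\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prps}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exmpl}[theorem]{Example}
\numberwithin{equation}{section}

\title[Hochschild homology of divided powers]{The Hochschild homology of noncommutative divided powers and Witt vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The divided power $\Gamma^n\A$ of a small DG category $\A$ is a form of its $n$-th symmetric power over any commutative ring. It is Morita equivalent to $\A^{\otimes n}\rtimes S_n$ when $n!$ is invertible, and it is smooth and proper whenever $\A$ is. We extend to it the orbifold decomposition of Hochschild homology due to Anno--Baranovsky--Logvinenko and Nordstr\"om. Over a general ring the decomposition becomes a filtration, which need not split. Over a perfect field of characteristic $p$ we obtain a closed formula, valid for all $\A$, $n$ and $p$, in terms of the Hochschild--Witt homology of $\A$. Hochschild homology alone does not determine the answer: for a supersingular K3 surface of Artin invariant $\sigma_0$, the characteristic zero formula holds exactly for $n<p^{\sigma_0}$.
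\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the orbifold decomposition for symmetric powers of DG categories when the order of the symmetric group is not invertible. We show that it is governed by Witt vectors.

We begin with the known case. Let $\A$ be a small DG category over a field $k$ of characteristic $0$. For a partition $\lambda$, let $r_i(\lambda)$ be its number of parts equal to $i$ and let $r(\lambda)=\sum_i r_i(\lambda)$. Anno, Baranovsky and Logvinenko \cite[Theorem 1.1]{ABL}, and independently Nordstr\"om \cite{Nor}, proved that
\begin{equation}\label{eqn-abl}
\HH_\bullet(\A^{\otimes n}\rtimes S_n)\simeq\bigoplus_{\lambda\vdash n}\ \bigotimes_{i\geq1}\Sym^{r_i(\lambda)}\HH_\bullet(\A).
\end{equation}
This had been conjectured in \cite{BFK}; for ordinary algebras see \cite{EO}. If $\A$ is smooth and proper and $d_j=\dim\HH_j(\A)$, then \eqref{eqn-abl} says that the dimension of $\HH_j$ of the $n$-th symmetric power is the coefficient of $z^jt^n$ in the G\"ottsche type product
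\begin{equation}\label{eqn-goettsche}
\prod_{i\geq1}\prod_{j}\bigl(1-(-z)^jt^i\bigr)^{-(-1)^jd_j}.
\end{equation}

In characteristic $p\leq n$ the isomorphism \eqref{eqn-abl} fails, and the crossed product is no longer a smooth noncommutative scheme. Already for $\A=k$ it is the group algebra $kS_n$, whose Hochschild homology is infinite dimensional. The remedy in representation theory is to enlarge $kS_n$ to the Schur algebra. Its analogue for $\A$ is the \emph{divided power} $\Gamma^n\A$. The objects of $\Gamma^n\A$ are the finite direct sums of objects of $\A$, and its morphism complexes are the derived divided powers $\LG^n\A(x,y)$. It is Morita invariant, it preserves smoothness and properness, and $\Perf(\Gamma^n\A)$ contains $\A^{\otimes n}\rtimes S_n$ as a full subcategory which generates it if $n!$ is invertible (Proposition \ref{prps-properties}).

Our first main result is the decomposition over an arbitrary base. It uses the complex $\HH^{[i]}(\A)$ of \S\ref{section-trace}. For an algebra which is flat over $k$, this is the Hochschild complex of $\A^{\otimes i}$ twisted by the long cycle, with $\Z/i$-invariants taken term by term.

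\begin{theorem}[see Theorem \ref{theorem-filtration}]\label{theorem-intro-filtration}
Let $\A$ be a small DG category over a commutative ring $k$. The complex $\HH(\Gamma^n\A)$ has a natural, finite, circle equivariant filtration with
$$\gr^r\HH(\Gamma^n\A)\simeq\bigoplus_{\lambda\vdash n,\ r(\lambda)=r}\ \bigotimes_{i\geq1}\LSym^{r_i(\lambda)}\HH^{[i]}(\A).$$
If $n!$ is invertible in $k$, the filtration splits and $\HH^{[i]}(\A)\simeq\HH(\A)$ for $i\leq n$.
\end{theorem}

This contains \eqref{eqn-abl}. In general, however, the filtration does not split, even for an elliptic curve and $n=p$ (Example \ref{exmpl-curves}). So it does not yet compute the homology.

We compute the homology over any perfect field $k$ of characteristic $p$. Let $W_s\HH_\bullet(\A)$ be the Hochschild--Witt homology of $\A$. It is built from Kaledin's polynomial Witt vectors \cite{KalW,KalHW}, see \S\ref{section-witt}, and is the noncommutative version of the de Rham--Witt forms $W_s\Omega^\bullet$. One has $W_0\HH=0$ and $W_1\HH=\HH$, and there are maps
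$$C_{s,j}\colon W_s\HH_j(\A)\to W_{s+1}\HH_j(\A),\qquad R_{s,j}\colon W_{s+1}\HH_j(\A)\to W_s\HH_j(\A)$$
whose two compositions equal $p$. Define graded vector spaces
\begin{equation}\label{eqn-E}
\begin{aligned}
E^+_s&:=\bigoplus_{j>0}\ (\coker C_{s,j})[j]\oplus(\ker C_{s,j})[j+1],\\
E^0_s&:=\gr W_{s+1}\HH_0(\A),\\
E^-_s&:=\bigoplus_{j<0}\ (\ker R_{s,j})[j]\oplus(\coker R_{s,j})[j-1],
\end{aligned}
\end{equation}
where $\gr$ refers to the $p$-adic filtration. For $*\in\{+,0,-\}$ put $E^*:=\bigoplus_{i\geq1}E^*_{v_p(i)}t^i$, where $v_p$ is the $p$-adic valuation. Write $\tSym\,V$ for the quotient of $\Sym V$ by the $p$-th powers of the elements of $V$. Our second and central result is:

\begin{theorem}[see Theorem \ref{theorem-formula}]\label{theorem-intro-formula}
Let $\A$ be any small DG category over a perfect field of characteristic $p$. There is an isomorphism of bigraded vector spaces
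$$\bigoplus_{n\geq0}\HH_\bullet(\Gamma^n\A)\,t^n\simeq\pi_\bullet(\LSym E^+)\otimes\tSym\,E^0\otimes\pi_\bullet(\LG E^-).$$
\end{theorem}

Here $\pi_\bullet$ denotes homology. The right hand side is explicit. For $j>0$ the algebra $\pi_\bullet\LSym(k[j])$ is the homology of $K(\Z,j)$, computed by Cartan \cite{Car}, and $\pi_\bullet\LG(k[-j])$ is its dual. Behind the formula lies a natural statement: the total Hochschild complex is a derived Hopf algebra whose Dieudonn\'e module consists of the Hochschild--Witt complexes of $\A$. The isomorphism on homology depends on choices, and we do not claim that it is natural.

Our third result shows that the Witt vectors cannot be eliminated.

\begin{theorem}[see Theorem \ref{theorem-k3}]\label{theorem-intro-k3}
Let $Y$ be a K3 surface over an algebraically closed field of characteristic $p$ and let $\A=\Perf(Y)$. If $Y$ has finite height, then \eqref{eqn-goettsche} gives the dimensions of $\HH_\bullet(\Gamma^n\A)$ for all $n$. If $Y$ is supersingular of Artin invariant $\sigma_0$, it does so if and only if $n<p^{\sigma_0}$.
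\end{theorem}

All K3 surfaces have the Hochschild complex $k[2]\oplus k^{22}\oplus k[-2]$, on which the circle acts trivially for parity reasons. Hence no formula in terms of the mixed complex of $\A$ can compute $\HH_\bullet(\Gamma^n\A)$.

Several of our ingredients come from earlier work. Divided powers of linear categories underlie the theory of strict polynomial functors \cite{FS}, and for an ordinary algebra they are the generalised Schur algebras of \cite{EK}. Trace functors, cyclic powers, and the principle that trace functors give localising invariants are due to Kaledin \cite{KalT}. Proposition \ref{prps-structure} is a dual form of Donkin's description of the stable invariants of matrices \cite{Don}, and our classes $[f]$ are relatives of the characteristic elements of \cite{DKNP}. The computation of a Dieudonn\'e module from a torsion free lift follows an idea found in \cite{Goe}. For one Hopf algebra in one positive degree, Proposition \ref{prps-borel} is the classical computation of iterated bar constructions \cite{Car,Tou}. The derived category of graded Hopf algebras is also used, for a different purpose, in \cite{BH}.

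The paper proceeds as follows. Section \ref{section-preliminaries} sets up polynomial functors, trace functors and divided powers. Section \ref{section-quiver} contains the key computation, for a discrete category with coefficients in a quiver. Section \ref{section-decomposition} deduces Theorem \ref{theorem-intro-filtration}. Section \ref{section-hopf} uses the Hopf algebra structure to prove Theorem \ref{theorem-intro-formula}. Section \ref{section-geometry} treats curves and K3 surfaces.

\section{Preliminaries}\label{section-preliminaries}

Until Section \ref{section-hopf}, $k$ is any commutative ring. Gradings are homological, so $k[j]$ lies in degree $j$. We write $D(-)$ for derived $\infty$-categories, and tensor products of complexes are derived. The Hochschild complex is $\HH(\A;M)$ and its homology is $\HH_\bullet(\A;M)$. A DG category is \emph{proper} if its morphism complexes are perfect, and \emph{smooth} if its diagonal bimodule is perfect.

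\subsection{Polynomial functors}

A functor of additive categories has \emph{degree $\leq d$} if its $(d+1)$-st cross-effect vanishes. We quote two facts from \cite[Theorem 2.19, Lemma 2.21]{BGMN}, which builds on work of Dold--Puppe, Illusie and Brantner--Mathew.
\begin{enumerate}
\item[(P1)] Let $\cP$ be a small additive category and $\cE$ a stable $\infty$-category. Restriction is an equivalence from the $d$-excisive functors on bounded complexes over $\cP$, with values in $\cE$, to the functors $\cP\to\cE$ of degree $\leq d$.
\item[(P2)] If a $d$-excisive functor of stable $\infty$-categories takes an additive subcategory $\cP$ into a thick subcategory, then it takes the thick closure of $\cP$ into that subcategory.
\end{enumerate}

Call a functor of presentable stable $\infty$-categories \emph{polynomial} if it has finite degree and preserves sifted colimits. Equivalently, it preserves filtered colimits and is $d$-excisive for some $d$ \cite[Prop.~2.15]{BGMN}. Such functors are closed under composition. Call a functor on the flat modules over a small preadditive category $\cR$ \emph{polynomial} if it has finite degree and preserves filtered colimits.

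\begin{lemma}\label{lemma-extension}
\begin{enumerate}
\item Restriction is an equivalence from polynomial functors on $D(\cR)$ to polynomial functors on flat $\cR$-modules.
\item Let $\cC,\cE\to B$ be cocartesian fibrations with presentable stable fibres and polynomial transition functors. Suppose that $\cC_b=D(\cR_b)$ and that the transition functors of $\cC$ preserve flat modules. Then the same equivalence holds for fibrewise polynomial functors $\cC\to\cE$ over $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cP$ be the category of finitely generated projective $\cR$-modules. Flat modules form the Ind-completion of $\cP$, and $D(\cR)$ is the Ind-completion of bounded complexes over $\cP$. So (1) follows from (P1).

Functors over $B$ are the sections of an $\infty$-category over $B$ whose objects over $b$ are the functors $\cC_b\to\cE_b$. Its morphisms $X\to X'$ over an arrow $\beta$ are the transformations $\beta_!X\to X'\beta_!$. By (1), restriction to flat modules is fully faithful and essentially surjective on the full subcategories spanned by polynomial functors. This gives (2).
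\end{proof}

Thus polynomial functors, their transformations and their lax monoidal structures can all be defined on flat modules. We keep the same notation for the extensions, except that we write $\LSym^n$ and $\LG^n$ for those of $\Sym^n$ and $\Gamma^n$ on $D(k)$.

\subsection{Quivers and trace functors}\label{section-trace}

Fix a set $I$. A \emph{quiver} is a matrix $M=(M(a,b))_{a,b\in I}$ of objects of $D(k)$. Quivers form a monoidal $\infty$-category $\cQ=\cQ_I$ with
$$(M\otimes N)(a,c)=\bigoplus_bM(a,b)\otimes N(b,c).$$
We write $\one$ for its unit and put $\tr M=\bigoplus_aM(a,a)$. DG categories with object set $I$, and their bimodules, are the algebras and bimodules in $\cQ$, cf.~\cite{Hau}.

A quiver is \emph{flat} if its entries are flat modules in degree $0$. It is \emph{based} if they are free modules with chosen bases, whose elements we call \emph{arrows}. A based quiver is \emph{finite} if it has finitely many arrows. Every flat quiver is a filtered colimit of finite based ones.

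For based $M$, the module $\tr M^{\otimes n}$ has a basis of \emph{cycles} $e_1\cdots e_n$ of arrows, which $\Z/n$ rotates. Choose a set $\Pi$ of representatives, up to rotation, of the cycles that are not proper powers. Every cycle is a rotation of $w^j$ for unique $w\in\Pi$ and $j\geq1$. We write $|w|$ for the length of $w$, and $o(w^j)$ for the sum of the $|w|$ distinct rotations of $w^j$.

Let $\cQ^\natural$ be the cocartesian fibration over the opposite of the cyclic category given by the cyclic bar construction of $\cQ$. Its objects over $[q]$ are the tuples $(M_0,\dots,M_q)$. Its transition functors rotate a tuple, multiply neighbours, and insert $\one$. For a fibrewise polynomial functor $X$ on $\cQ^\natural$ and an $\A$-bimodule $M$, put
$$X\langle\A;M\rangle:=\bigl|\,[q]\mapsto X(M,\A,\dots,\A)\,\bigr|,\qquad X\langle\A\rangle:=X\langle\A;\A\rangle.$$
The first expression preserves sifted colimits in $M$. The second is the realisation of a cyclic object, so it carries a circle action.

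Following \cite{KalT}, we call $X$ a \emph{trace functor} if it inverts the cocartesian arrows. On flat quivers this amounts to a functor $X(M)$ with coherent rotation isomorphisms $X(M\otimes N)\simeq X(N\otimes M)$. For example, $\tr$ is a trace functor and $\tr\langle\A;M\rangle=\HH(\A;M)$.

A map $\phi\colon I'\to I$ gives a lax monoidal restriction functor $\phi^*\colon\cQ_I\to\cQ_{I'}$. Each $X$ below is defined for every $I$ and has evident transformations $X\circ\phi^*\to X$ on flat quivers, compatible with composition. By Lemma \ref{lemma-extension}, these make $X\langle\A;M\rangle$ functorial for all DG functors.

\begin{defn}
For a flat quiver $M$ let $Z^i(M):=(\tr M^{\otimes i})^{\Z/i}$. This is a trace functor with flat values. Set $\HH^{[i]}(\A;M):=Z^i\langle\A;M\rangle$.
\end{defn}

\begin{lemma}\label{lemma-trace}
Let $X$ be a trace functor.
\begin{enumerate}
\item If $N$ is a right $\A$-module in $\cQ$, then $X(N)\simeq X\langle\one;N\rangle\to X\langle\A;\A\otimes N\rangle$ is an equivalence.
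\item Suppose that $X$ takes flat quivers to $\Z[1/m]$-modules, and let $X'$ be the trace functor $X'(M)=X(M^{\otimes m})^{\Z/m}$. Then $X'\langle\A\rangle\simeq X\langle\A\rangle$, naturally in $X$ and $\A$. In particular, $\HH^{[i]}(\A)\simeq\HH(\A)$ if $i$ is invertible in $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Rotating the left factor $\A$ to the right end identifies our simplicial object with $X(N\otimes\A^{\otimes\bullet}\otimes\A)$. The bar resolution of $N$ is split, so any functor preserves its realisation.

(2) The simplicial object $[q]\mapsto X((\A^{\otimes(q+1)})^{\otimes m})$ is the $m$-fold edgewise subdivision of the cyclic object defining $X\langle\A\rangle$. It has the same realisation. The group $\Z/m$ acts on this through the circle, and hence trivially on homology.
\end{proof}

\subsection{Divided powers of DG categories}

For a flat module $V$ we have $\Gamma^nV=(V^{\otimes n})^{S_n}$, and we write $\gamma_n(f)=f^{\otimes n}$. We allow $f$ to depend polynomially on auxiliary variables, and read all identities coefficient by coefficient. The coefficients of the elements $\gamma_n(f)$ span $\Gamma^nV$.

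Let $I^*$ be the set of finite sequences in $I$. For $x=(a_i)$ and $y=(b_j)$ in $I^*$, let $M(x,y)=\bigoplus_{i,j}M(a_i,b_j)$ be the module of matrices. Define
$$(\Gamma^nM)(x,y):=\Gamma^n(M(x,y)).$$
The rule $\gamma_n(f)\otimes\gamma_n(g)\mapsto\gamma_n(fg)$ makes this lax monoidal on flat quivers. By Lemma \ref{lemma-extension} it extends to a lax monoidal polynomial functor $\Gamma^n\colon\cQ_I\to\cQ_{I^*}$, given by $\LG^n$ in each entry.

\begin{defn}
The \emph{$n$-th divided power} of a DG category $\A$ is the algebra $\Gamma^n\A$ in $\cQ_{I^*}$. The \emph{Schur category} is $\cS:=\Gamma^n\one$.
\end{defn}

If $M$ is an $\A$-bimodule, then $\Gamma^nM$ is a $\Gamma^n\A$-bimodule. In particular, $\Gamma^nM$ is an $\cS$-bimodule for every quiver $M$.

\begin{lemma}\label{lemma-monoidal}
The map $\Gamma^nM\otimes_\cS\Gamma^nN\to\Gamma^n(M\otimes N)$ is an equivalence for all quivers $M$ and $N$.
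\end{lemma}
\begin{proof}
Both sides are polynomial in $(M,N)$, so we may take $M$ and $N$ finite based. For each $y\in I^*$ there is then a $y'\in I^*$ with $N(-,y)\simeq\one(-,y')$ and $(M\otimes N)(-,y)\simeq M(-,y')$. Thus $\Gamma^nN(-,y)=\cS(-,y')$, and the claim is the Yoneda lemma.
\end{proof}

\section{Quiver case}\label{section-quiver}

In this section we compute $\HH(\cS;\Gamma^nM)$ for a flat quiver $M$. The general case will follow from this one by geometric realisation.

\subsection{Vanishing and smoothness}

\begin{lemma}\label{lemma-vanishing}
Let $M$ be a finite based quiver. Then $\Gamma^nM$ is a perfect $\cS$-bimodule, and $\HH(\cS;\Gamma^nM)$ is a finitely generated free module in degree $0$.
\end{lemma}
\begin{proof}
By base change we may take $k=\Z$. For $x\in I^*$ let $x_a$ be the free module on the places where $a$ occurs in $x$. Then $\one(x,y)=\bigoplus_ax_a\otimes y_a^*$, so $\cS$-modules are the strict polynomial functors of total degree $n$ in the variables $x_a$. Likewise $M(x,y)$ is a sum of terms $x_a\otimes y_b^*$, one for each arrow. We use three standard facts on the Weyl functors $K_\mu$.
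\begin{enumerate}
\item[(a)] $\Gamma^d(V\otimes V')$ has a natural finite filtration with quotients $K_\mu(V)\otimes K_\mu(V')$ for $\mu\vdash d$. This is the dual of the Cauchy filtration of \cite{ABW}.
\item[(b)] $K_\mu$ has a finite resolution by finitely generated projective functors, that is, by summands of finite sums of tensor products of divided powers \cite{AB}.
\item[(c)] Over a field, tensor products of Weyl functors are filtered by Weyl functors, and $\Ext^{>0}(K_\mu,K_\nu^\circ)=0$, where $T^\circ(V)=T(V^*)^*$ \cite[II.4.13, II.4.21, II.A]{Jan}.
\end{enumerate}
By (a), $\Gamma^nM$ is a finite iterated extension of bimodules $T(x)\otimes T'(y^*)$, where $T$ and $T'$ are tensor products of Weyl functors of the variables. By (b) such a bimodule is perfect, and so its Hochschild complex is perfect over $\Z$. The dual of the reduction of this complex modulo any prime computes $\Ext^\bullet(T,T'^\circ)$. This lies in degree $0$ by (c) and the K\"unneth formula. Hence the complex is a free abelian group in degree $0$.
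\end{proof}

\begin{prps}\label{prps-properties}
Let $\A$ be a small DG category.
\begin{enumerate}
\item There is a fully faithful functor $\A^{\otimes n}\rtimes S_n\to\Perf(\Gamma^n\A)$. Its image generates if $n!$ is invertible in $k$.
\item $\Gamma^n$ preserves Morita equivalences.
\item If $\A$ is proper, so is $\Gamma^n\A$. If $\A$ is smooth, so is $\Gamma^n\A$.
\end{enumerate}
\end{prps}
\begin{proof}
(1) Let $\epsilon_i\in\one(x,x)$ be the diagonal matrix units. The products $\epsilon_\mu=\prod_i\gamma_{\mu_i}(\epsilon_i)$ with $\sum\mu_i=n$, taken in the divided power algebra, are orthogonal idempotents of $\cS(x,x)$. For $x=(a_i)$ and $y=(b_i)$ of length $n$, and $\epsilon=\epsilon_{(1,\dots,1)}$, we have
$$\epsilon\cdot\Gamma^nM(x,y)\cdot\epsilon=\bigoplus_{\sigma\in S_n}\bigotimes_iM(a_i,b_{\sigma(i)}).$$
This is an identity of lax monoidal functors on flat quivers, and hence on all quivers. For $M=\A$ it gives the embedding. If $n!$ is invertible, then for any $y$ the module $\cS(-,y)$ is a summand of $\one(-,y)^{\otimes n}$, which is a finite sum of modules $\cS(-,x)\epsilon$. Inducing to $\Gamma^n\A$ proves generation.

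(2) Let $\A\to\A'$ be a Morita equivalence. Then $\Gamma^n\A\to\Gamma^n\A'$ is fully faithful. The functor $\Gamma^n$ from $\A'$-modules to $\Gamma^n\A'$-modules is polynomial, and it takes $\A'(-,x)$ to the module represented by $x$. By (P2), every representable $\Gamma^n\A'$-module lies in the thick closure of those coming from $\Gamma^n\A$.

(3) By (P2), $\LG^n$ preserves perfect complexes, which gives properness. A finite sum of representable $\A$-bimodules has the form $\A\otimes M\otimes\A$ with $M$ finite based. By Lemmas \ref{lemma-monoidal} and \ref{lemma-vanishing}, its image $\Gamma^n\A\otimes_\cS\Gamma^nM\otimes_\cS\Gamma^n\A$ under $\Gamma^n$ is perfect. By (P2), $\Gamma^n$ preserves all perfect bimodules. It takes the diagonal bimodule to the diagonal bimodule.
\end{proof}

\subsection{Hopf algebra $\F$}\label{section-F}

For flat quivers define
\begin{align*}
B_n(M_0,\dots,M_q)&:=\tr(\Gamma^nM_0\otimes\dots\otimes\Gamma^nM_q),\\
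\F_n(M_0,\dots,M_q)&:=\HH_0(\cS;\Gamma^nM_0\otimes_\cS\dots\otimes_\cS\Gamma^nM_q).
\end{align*}
The quotient map $B_n\to\F_n$ is a transformation of functors on $\cQ^\natural$. By Lemma \ref{lemma-monoidal}, $\F_n$ is a trace functor. Put $\F=\bigoplus_n\F_n$, and call $n$ the \emph{weight}.

For $f\in M(x,x)$ let $[f]_n\in\F_n(M)$ be the class of $\gamma_n(f)$, and let $[f]$ be the formal sum $\sum_n[f]_n$. The relations defining $\HH_0$ are $[uf]=[fu]$ for $u\in\one(x,y)$ and $f\in M(y,x)$. The rotation $\F(M\otimes N)\simeq\F(N\otimes M)$ sends $[fg]$ to $[gf]$, and the coefficients of these classes span by Lemma \ref{lemma-monoidal}. Multiplication and comultiplication of divided powers induce operations
$$[f]\cdot[g]=[f\oplus g],\qquad\Delta[f]=[f]\otimes[f].$$
These formulas respect the relations and the rotations. The product is commutative because $f\oplus g$ and $g\oplus f$ are conjugate. So $\F$ takes values in connected weight graded Hopf algebras which are commutative and cocommutative.

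Let $\Lambda=k[h_1,h_2,\dots]$ be the Hopf algebra of symmetric functions, in which $\sum_jh_jz^j$ is group-like. Its primitive elements of degree $j$ are the multiples of the power sum $\psi_j$. The element $\psi_j$ is part of a basis, and $\psi_j\equiv jh_j$ modulo decomposables.

Let $M$ be based and let $w=e_1\cdots e_l$ be any cycle, with $e_i\in M(a_i,a_{i+1})$ and indices modulo $l$. Put $x=(a_1,\dots,a_l)$, and let $\hat e_i\in M(x,x)$ be the matrix whose only entry is $e_i$ in place $(i,i+1)$. Define
$$f_w(z):=z\hat e_1+\hat e_2+\dots+\hat e_l,\qquad h_j(w):=\text{class of }\gamma_j(\hat e_1)\cdots\gamma_j(\hat e_l)\text{ in }\F_{jl}(M).$$
The monomial $\prod_i\gamma_{j_i}(\hat e_i)$ is fixed by $\epsilon_{(j_1,\dots,j_l)}$ on the left and by $\epsilon_{(j_l,j_1,\dots,j_{l-1})}$ on the right. Its class therefore vanishes unless all $j_i$ are equal. Thus
\begin{equation}\label{eqn-grouplike}
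[f_w(z)]=\sum_{j\geq0}h_j(w)z^j,
\end{equation}
and $h_j\mapsto h_j(w)$ is a map of Hopf algebras from a copy $\Lambda(w)$ of $\Lambda$ to $\F(M)$.

\begin{prps}\label{prps-structure}
For a based quiver $M$, the map $\bigotimes_{w\in\Pi}\Lambda(w)\to\F(M)$ is an isomorphism.
\end{prps}
\begin{proof}
We may assume that $M$ is finite and $k=\Z$. Fix a weight $n$. Let $\mu$ and $\nu$ run over the families of partitions $(\mu_w)_{w\in\Pi}$ with $\sum|w||\mu_w|=n$. They index the monomials $h_\mu=\prod_wh_{\mu_w}(w)$ of weight $n$.

We first construct linear forms on $\F_n(M)$. A linear form on $\Gamma^nV$ is the same as a homogeneous polynomial of degree $n$ on $V$. Write $f\in M(x,x)$ as $\sum_ee\otimes f_e$, where $e$ runs over the arrows and the $f_e$ are scalar matrices. For a cycle $v=e_1\cdots e_l$ put $v(f)=f_{e_1}\cdots f_{e_l}$, and let $c_j(v)$ be the coefficient of $T^j$ in $\det(1+Tv(f))$. Since $\det(1+TXY)=\det(1+TYX)$, this polynomial in $f$ takes the same value on $uf$ and on $fu$. So the products $c_\nu=\prod_v\prod_ic_{\nu_{v,i}}(v)$ are linear forms on $\F_n(M)$.

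Let $v,w\in\Pi$. The matrix $v(f_w(z))$ has at most one nonzero entry in row $i$. It lies in column $i+|v|$, and it is present exactly when $w$, read cyclically from place $i$, begins with $v$. So the matrix is nilpotent unless some shift of $www\cdots$ equals $vvv\cdots$. As neither word is a proper power, this forces $v=w$, and then the matrix has the single entry $z$ in place $(1,1)$. Take
$$f=\bigoplus_{w\in\Pi,\ |w|\leq n}\ \bigoplus_{\alpha=1}^nf_w(z_{w,\alpha}).$$
By what we have just seen, $c_j(v)(f)$ is the $j$-th elementary symmetric polynomial $\mathsf e_j(z_v)$. By \eqref{eqn-grouplike} we have $[f]_n=\sum_\mu h_\mu\prod_w\mathsf m_{\mu_w}(z_w)$, where $\mathsf m$ denotes the monomial symmetric polynomials. Therefore
$$\prod_w\mathsf e_{\nu_w}(z_w)=\sum_\mu c_\nu(h_\mu)\prod_w\mathsf m_{\mu_w}(z_w).$$
The matrix $(c_\nu(h_\mu))$ is thus a transition matrix between two $\Z$-bases. It is invertible, so the $h_\mu$ form a basis of a direct summand of $\F_n(M)$.

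By Lemma \ref{lemma-vanishing} the group $\F_n(M)$ is free, so it remains to bound its rank. By Proposition \ref{prps-properties}(1), the space $\F_n(M)\otimes\mathbb Q$ is spanned by the classes of the monomials in $\epsilon\cdot\Gamma^nM(x,x)\cdot\epsilon$. Such a monomial consists of arrows in the places $(i,\sigma(i))$ for some $\sigma\in S_n$. After reordering $x$, its class is a product of elements $h_1(v)$, one for each cycle of $\sigma$. Moreover, $h_1(v)$ depends only on the rotation class of $v$. So $\F_n(M)\otimes\mathbb Q$ is spanned by the monomials of weight $n$ in the $h_1(w^j)$. There are as many of these as there are monomials $h_\mu$.
\end{proof}

\subsection{Map $\rho$}

Define $\rho\colon\F_n(M)\to Z^n(M)$ for $n\geq1$ by $\rho[f]_n=\tr(f^n)$, where $f^n\in M^{\otimes n}(x,x)$ is the matrix power. Cyclicity of the matrix trace shows that $\rho$ is well defined and is a map of trace functors. Let $\mathfrak m\subset\F$ be the augmentation ideal.

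\begin{prps}\label{prps-rho}
On flat quivers, $\rho$ identifies the weight $n$ part of $\mathfrak m/\mathfrak m^2$ with $Z^n$. It induces an isomorphism of trace functors
$$(\mathfrak m^r/\mathfrak m^{r+1})_n\simeq\bigoplus_{\lambda\vdash n,\ r(\lambda)=r}\ \bigotimes_i\Sym^{r_i(\lambda)}Z^i.$$
If $n!$ is invertible, then the $\mathfrak m$-adic filtration of the trace functor $\F_n$ splits.
\end{prps}
\begin{proof}
It suffices to check that the maps in question are isomorphisms for based quivers. Since $\tr(f\oplus g)^n=\tr f^n+\tr g^n$ has no mixed terms, $\rho$ kills $\mathfrak m^2$. By \eqref{eqn-grouplike} we have $\rho(h_j(w))=o(w^j)$ for $w\in\Pi$, and these orbit sums form a basis of the invariants. By Proposition \ref{prps-structure}, $\F(M)$ is a polynomial algebra on the $h_j(w)$. The first two claims follow.

If $n!$ is invertible, then $\psi_j\equiv jh_j$ shows that the primitive elements map isomorphically onto $\mathfrak m/\mathfrak m^2$ in weights $\leq n$. Products of primitive elements then split the filtration.
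\end{proof}

\section{Noncommutative orbifold decomposition}\label{section-decomposition}

By definition $B_n\langle\A;M\rangle$ is the Hochschild complex $\HH(\Gamma^n\A;\Gamma^nM)$. We first replace $B_n$ by the much smaller functor $\F_n$.

\begin{prps}\label{prps-model}
For any small DG category $\A$ and any bimodule $M$, the map $B_n\to\F_n$ induces an equivalence $\HH(\Gamma^n\A;\Gamma^nM)\simeq\F_n\langle\A;M\rangle$.
\end{prps}
\begin{proof}
For $\A=\one$ the map is $\HH(\cS;\Gamma^nM)\to\F_n(M)$. It is an equivalence for finite based $M$ by Lemma \ref{lemma-vanishing}, and hence for all $M$ by Lemma \ref{lemma-extension}.

In general both sides preserve sifted colimits in $M$. By the bar resolution we may assume that $M=\A\otimes N$ for a right $\A$-module $N$. Consider the map of pairs $(\one,N)\to(\A,M)$. On the right hand side it induces an equivalence by Lemma \ref{lemma-trace}(1). On the left hand side it also induces an equivalence, since $\Gamma^nM\simeq\Gamma^n\A\otimes_\cS\Gamma^nN$ by Lemma \ref{lemma-monoidal}. This reduces us to $\A=\one$.
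\end{proof}

\begin{theorem}[Noncommutative orbifold decomposition]\label{theorem-filtration}
Let $\A$ be a small DG category over a commutative ring $k$ and let $M$ be an $\A$-bimodule. Then $\HH(\Gamma^n\A;\Gamma^nM)$ has a natural finite decreasing filtration with
$$\gr^r\HH(\Gamma^n\A;\Gamma^nM)\simeq\bigoplus_{\lambda\vdash n,\ r(\lambda)=r}\ \bigotimes_{i\geq1}\LSym^{r_i(\lambda)}\HH^{[i]}(\A;M).$$
For $M=\A$ it is circle equivariant. If $n!$ is invertible in $k$, then it splits naturally, and $\HH^{[i]}(\A)\simeq\HH(\A)$ for $i\leq n$.
\end{theorem}
\begin{proof}
By Lemma \ref{lemma-extension}, the filtration of $\F_n$ in Proposition \ref{prps-rho} extends to all of $\cQ^\natural$. So do the description of its graded pieces and, for invertible $n!$, its splitting. Since $Z^i$ has flat values, the extension of $\Sym^r\circ Z^i$ is $\LSym^r\circ Z^i$. Now apply $\langle\A;M\rangle$ and Proposition \ref{prps-model}. Geometric realisation commutes with $\LSym^r$ and with tensor products, which gives the formula. For $M=\A$ all the maps used are maps of cyclic objects. The last claim is Lemma \ref{lemma-trace}(2).
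\end{proof}

Over a field in which $n!$ is invertible, $\LSym^r$ commutes with homology for $r\leq n$. Together with Proposition \ref{prps-properties}(1), this recovers \eqref{eqn-abl}.

\section{Hopf algebra and Witt vector structures}\label{section-hopf}

From now on $k$ is a perfect field of characteristic $p$. We ignore Frobenius twists of $W(k)$-module structures, as they do not affect lengths. We write $n=mp^s$ with $m$ prime to $p$.

\subsection{Dieudonn\'e modules}

Let $\cH$ be the category of commutative and cocommutative Hopf algebras $H=\bigoplus_{n\geq0}H_n$ with $H_0=k$. The weight grading carries no signs. This category is abelian, with direct sum $\otimes$ and zero object $k$. Let $\sP(n)=k[x_0,\dots,x_s]$ be the Hopf algebra of Witt vectors of length $s+1$, with $x_i$ of weight $mp^i$. Then
$$\sD_nH:=\Hom_\cH(\sP(n),H)$$
is the $W(k)$-module of Witt vectors $a=(a_0,\dots,a_s)$ with $a_i\in H_{mp^i}$ and $\Delta a=a\otimes1+1\otimes a$. If $s=0$ we put $\sP(n/p)=k$ and $\sD_{n/p}=0$. There are maps
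\begin{align*}
R\colon\sD_n&\to\sD_{n/p},&(a_0,\dots,a_s)&\mapsto(a_0,\dots,a_{s-1}),\\
C\colon\sD_{n/p}&\to\sD_n,&(a_0,\dots,a_{s-1})&\mapsto(0,a_0^p,\dots,a_{s-1}^p),
\end{align*}
with $RC=p$ and $CR=p$. We use the following facts. The first three belong to Schoeller's graded Dieudonn\'e theory \cite{Sch}, see also \cite[Appendix B]{Tou}, and the fourth is in \cite{MM}.
\begin{enumerate}
\item[(D1)] The $\sP(n)$ are compact projective generators of $\cH$. The functor $\sD$ is an equivalence with the category of sequences of $W(k)$-modules with maps $R$ and $C$ as above.
\item[(D2)] The kernel of $R\colon\sD_nH\to\sD_{n/p}H$ is the space of primitives of weight $n$. The cokernel of $C\colon\sD_{n/p}H\to\sD_nH$ is the space of indecomposables of weight $n$.
\item[(D3)] If $H$ is of finite type, that is, all $H_n$ are finite dimensional, then $\sD_n(H^*)$ is naturally the Matlis dual of $\sD_nH$. The duality exchanges $R$ and $C$.
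\item[(D4)] If $H$ is an extension of $H''$ by $H'$, then $H\simeq H'\otimes H''$ as a graded $H'$-module.
\end{enumerate}

It follows that, as a weight graded vector space,
\begin{equation}\label{eqn-degree-zero}
H\simeq\tSym\Bigl(\bigoplus_{n\geq1}(\gr\sD_nH)\,t^n\Bigr).
\end{equation}
Indeed, filter $\sD H$ by the kernels of the powers of $R$, and filter each quotient by weight. In any bounded range of weights this filtration is finite. Each of its quotients is a vector space $V$ in a single weight, and by (D2) it corresponds to $\tSym\,V$ with $V$ primitive. Now apply (D4).

\subsection{Hochschild--Witt homology}\label{section-witt}

Let $M$ be a based quiver over $k$, and let $\tilde M$ be the based quiver over $W(k)$ with the same arrows. We write $\hat H^0$ for invariants modulo norms.

\begin{prps}\label{prps-witt}
There is an isomorphism
$$\hat H^0\bigl(\Z/pn,\ \tr\tilde M^{\otimes pn}\bigr)\simeq\sD_n\F(M),$$
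natural for all linear maps of $\tilde M$ and compatible with rotations. For $s>0$ it identifies $R$ with the map induced by sending a cycle $u^p$ to $u$, and the cycles which are not $p$-th powers to $0$.
\end{prps}
\begin{proof}
Put $H=\F(M)$ and $\tilde H=\F(\tilde M)$. Then $\tilde H$ is torsion free and $\tilde H/p=H$. The last ghost component
$$g\colon\sD_nH\to\tilde H_n/p^{s+1},\qquad a\mapsto\sum_ip^i\,\tilde a_i^{\,p^{s-i}},$$
is additive and does not depend on the lifts $\tilde a_i$. Let $\ell\colon Z^n(\tilde M)\to\tilde H_n[1/p]$ send an element to the unique primitive element which $\rho$ maps to it. Thus $\ell(o(w^j))=\psi_j(w)/j$. Both $g$ and $\ell$ are natural and commute with rotations.

By Proposition \ref{prps-structure}, $\sD_nH=\bigoplus_{w\in\Pi}\sD_n\Lambda(w)$. By (D2), the length of $\sD_n\Lambda(w)$ is at most the total dimension of the primitives of $\Lambda(w)$ in the weights $n,n/p,\dots,m$. This is $0$ unless $n=j|w|$ for some $j$. If $n=j|w|$ and $j=j'p^a$ with $j'$ prime to $p$, it is $a+1$.

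By Dwork's lemma there are integral symmetric functions $y_0,y_1,\dots$ with ghost components $\psi_{j'},\psi_{j'p},\dots$. As these are primitive, we get an element
$$\theta_n(o(w^j)):=\tfrac1{j'}\,\bigl(0,\dots,0,y_0(w),\dots,y_a(w)\bigr)\in\sD_n\Lambda(w).$$
Its image under $g$ is $p^{s-a}\psi_j(w)/j'=p^s\ell(o(w^j))$, which has order $p^{a+1}$. So this element generates $\sD_n\Lambda(w)\simeq W_{a+1}(k)$. Also $g$ is injective, because the $\psi_j(w)$ are part of a basis. It follows that
$$\theta_n=g^{-1}\circ p^s\ell\colon Z^n(\tilde M)\to\sD_nH$$
is well defined, surjective, natural, and compatible with rotations.

By construction, $R\theta_{pn}$ sends $o(w^j)$ to $\theta_n(o(w^{j/p}))$ if $p$ divides $j$, and to $0$ otherwise. Hence $R\theta_{pn}\colon Z^{pn}(\tilde M)\to\sD_nH$ is surjective, and its kernel is spanned by the elements $j\cdot o(w^j)$. These are the norms of the cycles $w^j$. This gives the isomorphism, and the same formula gives the description of $R$.
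\end{proof}

For $n=p^s$ and a one point set $I$, the left hand side is Kaledin's polynomial Witt vector functor $W_{s+1}$, with its trace structure and its restriction map $R$ \cite[\S2, \S4]{KalW}. The map $C$ is determined by $CR=p$, since $R$ is surjective. We therefore make the following definition.

\begin{defn}
Let $W_{s+1}$ be the trace functor $\sD_{p^s}\F$, and let $W_0=0$. The \emph{Hochschild--Witt complexes} of $\A$ are $W_s\HH(\A):=W_s\langle\A\rangle$.
\end{defn}

For an ordinary algebra these are the complexes of \cite{KalHW}. As $m$ is prime to $p$, Proposition \ref{prps-witt} gives $\sD_n\F(M)\simeq W_{s+1}(M^{\otimes m})^{\Z/m}$, compatibly with $R$ and hence with $C$. Every map of based quivers lifts to $W(k)$, so this is an isomorphism of trace functors. By Lemma \ref{lemma-trace}(2),
\begin{equation}\label{eqn-dieudonne}
(\sD_n\F)\langle\A\rangle\simeq W_{s+1}\HH(\A),
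\end{equation}
compatibly with $R$ and $C$.

\subsection{Derived Hopf algebras}

The functor $H\mapsto H_n$ on $\cH$ has degree $\leq n$. By (D1) and Lemma \ref{lemma-extension}, its restriction to flat objects extends to a polynomial functor $U_n\colon D(\cH)\to D(k)$. Put $U=\bigoplus_nU_n$. Applying Lemma \ref{lemma-extension}(2) in each bounded range of weights, we see that $U$ is symmetric monoidal from $\oplus$ to $\otimes$. So each $U(N)$ is a commutative and cocommutative bialgebra. In a triangle $N'\to N\to N''$ the last term is the realisation of a bar construction with terms $N'^{\oplus q}\oplus N$. Therefore
\begin{equation}\label{eqn-bar}
U(N'')\simeq k\otimes_{U(N')}U(N).
\end{equation}

\begin{lemma}\label{lemma-U}
\begin{enumerate}
\item For every $H\in\cH$ we have $U(H)\simeq H$.
\item For a bounded complex $N$ of Hopf algebras of finite type, $U(N)$ is naturally the graded dual of $U(N^*)$.
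\end{enumerate}
\end{lemma}
\begin{proof}
(1) The complex $U(H)$ is connective. Also $\pi_0U(H)=H$, because reflexive coequalisers in $\cH$ are computed in vector spaces. Let $c_n(H)$ be the cone of $U_n(H)\to H_n$, and assume by induction that $c_i$ vanishes identically for $i<n$. Write $H$ as the quotient of a projective $P$ by a subobject $K$. By (D4), $H\simeq k\otimes_KP$ in the derived sense. Comparing the bar complexes for this and for \eqref{eqn-bar} gives $c_n(H)\simeq c_n(K)[1]$. Iterating, we find that $c_n(H)$ is arbitrarily highly connected.

(2) Both $N\mapsto U_n(N)$ and $N\mapsto U_n(N^*)^*$ are $n$-excisive. By (1) they agree on complexes concentrated in degree $0$. Now apply (P1).
\end{proof}

For $N\in D(\cH)$, consider the maps $C$ and $R$ between $\sD_{n/p}\pi_jN$ and $\sD_n\pi_jN$. Define $E^+(N)$ and $E^-(N)$ in weight $n$ from these maps by the formulas \eqref{eqn-E}.

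\begin{prps}\label{prps-borel}
For every $N\in D(\cH)$ there is an isomorphism of bigraded vector spaces
$$\pi_\bullet U(N)\simeq\pi_\bullet\LSym E^+(N)\otimes\pi_0N\otimes\pi_\bullet\LG E^-(N).$$
\end{prps}
\begin{proof}
\emph{Step 1: $N$ lies in positive degrees.} Any connective $N$ is represented by a simplicial Hopf algebra whose terms are tensor products of the $\sP(n)$. Then $U(N)$ is its underlying simplicial algebra, which is polynomial in each simplicial degree. Let $QN$ be its complex of indecomposables, which are thus the derived indecomposables. The filtration of $U(N)$ by the powers of the augmentation ideal has associated graded $\LSym QN$. The map $C$ is injective for a reduced Hopf algebra, so by (D2)
\begin{equation}\label{eqn-Q}
(QN)_n\simeq\mathrm{cone}(C\colon\sD_{n/p}N\to\sD_nN).
\end{equation}
If $N$ lies in positive degrees, the long exact sequence gives $\pi_\bullet QN\simeq E^+(N)$.

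We claim that in this case the Hurewicz map $\pi_jU_n(N)\to\pi_j(QN)_n$ is surjective. Let $G$ be the cone of the map $\sP(n)\to\sP(n/p)$ which represents $C$. By \eqref{eqn-Q}, a class in $\pi_j(QN)_n$ is the image of a universal class under a map $G[j-1]\to N$. If $j=1$, it even comes from a map $\sP(n)[1]\to N$, since $\pi_0N=0$. So it suffices to prove the claim for $\sP(n)[1]$ and for $G[i]$ with $i\geq1$. We show that in these cases $U$ is a free simplicial commutative algebra, for which the claim is clear.

By \eqref{eqn-bar}, $U$ turns the shift into the suspension $\Sigma A=k\otimes_Ak$ of augmented algebras. Suspension preserves pushouts and free algebras. This settles $\sP(n)[1]$. The map representing $C$ sends $x_0$ to $0$ and $x_i$ to $x_{i-1}^p$. Hence $U(G)$ is the tensor product of the free algebra $\Sigma k[x_0]$ and of algebras $k[x]/x^p$. The suspension of $k[x]/x^p$ is the cofibre of the map of free algebras $\Sigma k[x^p]\to\Sigma k[x]$. This map is null, because $\Sigma k[x]=k\oplus k[1]$ vanishes in the weight of $x^p$. Its cofibre is therefore free, and the claim follows.

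A section of the Hurewicz map gives an algebra map $\LSym QN\to U(N)$ which is an equivalence on associated graded objects. The filtrations are finite in each weight, so it is a filtered equivalence. In particular, the natural filtration on $\pi_\bullet U(N)$ has associated graded naturally isomorphic to $\pi_\bullet\LSym QN$.

\emph{Step 2: $N$ lies in negative degrees.} Represent $N$ by a complex concentrated in negative degrees. It is the filtered union of its bounded subcomplexes $N_\alpha$ with finitely generated terms, and these terms are of finite type. Apply Step 1 to $N_\alpha^*$ and use Lemma \ref{lemma-U}(2). We get a natural filtration on $\pi_\bullet U(N_\alpha)$, of length at most $n$ in weight $n$. Its associated graded is $\pi_\bullet\LG(V_\alpha)$, where $V_\alpha$ is the graded dual of $\pi_\bullet Q(N_\alpha^*)$. By \eqref{eqn-Q} and (D3), $V_\alpha$ is naturally an extension of the kernel terms of $E^-(N_\alpha)$ by its cokernel terms. All of this commutes with filtered colimits, so $\pi_\bullet U(N)\simeq\pi_\bullet\LG E^-(N)$. The argument also shows that $U(N)$ lies in degrees $\leq0$.

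\emph{Step 3: gluing.} Let $N'\to N\to N''$ be a triangle, with images $A'\to A\to A''$ under $U$. Suppose that $A'$ lies in degrees $\geq0$ and $A''$ in degrees $\leq0$. We show by induction on the weight that $\pi_\bullet A\to\pi_\bullet A''$ is surjective and that $A\simeq A'\otimes A''$.

Assume surjectivity in weights $<n$ and choose a section $\sigma\colon A''_{<n}\to A$. It gives a map of $A'$-modules
$$\mu\colon A'\otimes A''_{<n}\to A.$$
By \eqref{eqn-bar}, the functor $k\otimes_{A'}-$ takes the cone of $\mu$ to $A''_{\geq n}$. Since $A'_0=k$, it follows that $\mu$ is an equivalence in weights $<n$, and that its cone in weight $n$ is $A''_n$. In particular, $\pi_\bullet A'\to\pi_\bullet A$ is injective in weights $<n$. To get surjectivity in weight $n$, we must show that $\mu$ is injective on homology in that weight.

Suppose that $z\neq0$ lies in the kernel. It is a boundary from $A''_n$, so it has negative degree. Write $z=\sum_{b<n}z_b$ with $z_b\in\pi_\bullet A'_{n-b}\otimes\pi_\bullet A''_b$, and let $b$ be the largest index with $z_b\neq0$. Then $b>0$, because $A'$ has no homology in negative degrees. The coaction
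$$\delta\colon\pi_\bullet A\to\pi_\bullet A\otimes\pi_\bullet A''$$
is $\pi_\bullet A'$-linear. For homogeneous $a$, the element $\delta\sigma(a)$ is $1\otimes a$ plus terms whose second factor has smaller weight. So the component of $\delta\mu(z)=0$ with second factor of weight $b$ is the image of $z_b$ in $\pi_\bullet A_{n-b}\otimes\pi_\bullet A''_b$. This image is nonzero since $n-b<n$, a contradiction.

To finish, apply Step 3 to the triangles $\tau_{\geq0}N\to N\to\tau_{<0}N$ and $\tau_{>0}N\to\tau_{\geq0}N\to\pi_0N$. Then use Steps 1 and 2 and Lemma \ref{lemma-U}(1).
\end{proof}

\subsection{Closed formula}

\begin{theorem}\label{theorem-formula}
Let $\A$ be a small DG category over a perfect field of characteristic $p$. There is a natural object $\mathbb H(\A)\in D(\cH)$ with
$$U_n\mathbb H(\A)\simeq\HH(\Gamma^n\A),\qquad\sD_n\mathbb H(\A)\simeq W_{v_p(n)+1}\HH(\A),$$
where the second equivalence respects $R$ and $C$. Consequently, in the notation of \eqref{eqn-E},
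$$\bigoplus_{n\geq0}\HH_\bullet(\Gamma^n\A)\,t^n\simeq\pi_\bullet(\LSym E^+)\otimes\tSym\,E^0\otimes\pi_\bullet(\LG E^-).$$
\end{theorem}
\begin{proof}
Let $\F^{\leq d}\subset\F$ be the Hopf subalgebra generated in weights $\leq d$. For a based quiver it is the direct sum in $\cH$ of the algebras $k[h_j(w):j|w|\leq d]$. If the arrows are divided into $d+1$ sets, then no cycle of length $\leq d$ meets all of them. So $\F^{\leq d}$ has degree $\leq d$ as a functor to $\cH$. By Lemma \ref{lemma-extension} it extends to a trace functor with values in $D(\cH)$. Define
$$\mathbb H(\A):=\operatorname{colim}_d\ \F^{\leq d}\langle\A\rangle.$$

For $d\geq n$ we have $U_n\F^{\leq d}\simeq\F_n$ on flat quivers by Lemma \ref{lemma-U}(1), and also $\sD_n\F^{\leq d}\simeq\sD_n\F$. These functors are polynomial, so both equivalences hold on all of $\cQ^\natural$. The functors $U_n$ and $\sD_n$ preserve sifted colimits. The first assertion now follows from Proposition \ref{prps-model} and \eqref{eqn-dieudonne}. The second follows from Proposition \ref{prps-borel} and \eqref{eqn-degree-zero}.
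\end{proof}

Divided powers and Hochschild homology commute with extension of the ground field. So the theorem also determines the dimensions of $\HH_j(\Gamma^n\A)$ over an imperfect field.

\begin{cor}\label{cor-goettsche}
Let $1\leq a\leq\infty$. Suppose that $d_j=\dim\HH_j(\A)$ is finite for all $j$ and zero for $|j|>2$. Suppose that for all integers $0\leq s<a$:
\begin{itemize}
\item $W_{s+1}\HH_j(\A)$ has length $(s+1)d_j$ for all $j$;
\item $C_{s,j}$ is injective for $j>0$, and $R_{s,j}$ is surjective for $j<0$.
\end{itemize}
Then \eqref{eqn-goettsche} gives the dimensions of $\HH_\bullet(\Gamma^n\A)$ for all $n<p^a$.
\end{cor}
\begin{proof}
Only the spaces $E^*_s$ with $s<a$ contribute to weights below $p^a$. For these, $E_s^+$ and $E_s^-$ have the graded dimensions of $\HH_{>0}(\A)$ and $\HH_{<0}(\A)$. We have the d\'ecalage isomorphisms \cite[I.4.3.2]{IllC}
$$\LSym^r(V[1])\simeq(\textstyle\bigwedge^rV)[r],\qquad\LSym^r(V[2])\simeq(\Gamma^rV)[2r].$$
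These and their duals give the factors of \eqref{eqn-goettsche} with $j\neq0$. In the same range of weights, $\tSym\,E^0$ contributes
$$\prod_{i\geq1}\Bigl(\frac{1-t^{pi}}{1-t^i}\Bigr)^{(v_p(i)+1)d_0}=\prod_{i\geq1}(1-t^i)^{-d_0},$$
which is the remaining factor.
\end{proof}

\section{Curves and K3 surfaces}\label{section-geometry}

\subsection{Descent}

We first check that $W_s\HH$ is a localising invariant in our setting, cf.~\cite{KalT}.

\begin{prps}\label{prps-localising}
The functor $W_s\HH$ is Morita invariant. It takes a full subcategory $\A\subset\B$ with DG quotient $\cC$ to a triangle $W_s\HH(\A)\to W_s\HH(\B)\to W_s\HH(\cC)$.
\end{prps}
\begin{proof}
Write $X=W_s$. By Proposition \ref{prps-witt}, its value on a based quiver depends only on the set of cycles with its rotation action. Let $\phi\colon\A'\to\B$ be a DG functor and $N$ an $\A'$-$\B$-bimodule. We claim that
\begin{equation}\label{eqn-induction}
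X\langle\A';N\rangle\simeq X\langle\B;\B\otimes_{\A'}N\rangle,
\end{equation}
where on the left $N$ is restricted to an $\A'$-bimodule. By the bar resolution we may assume that $N=\A'\otimes L$, where $L$ is a family of right $\B$-modules indexed by the objects of $\A'$. By Lemma \ref{lemma-trace}(1), the two sides are then the values of $X$ on the quivers
$$(a',b')\mapsto L(a',\phi b')\qquad\text{and}\qquad(a,b)\mapsto\bigoplus_{\phi a'=a}L(a',b).$$
These depend only on the matrix of complexes underlying $L$. For a based matrix they have the same cycles. So the claim follows from Lemma \ref{lemma-extension}.

Put $J=\B\otimes_\A\B$. By \eqref{eqn-induction} we have $X\langle\A\rangle\simeq X\langle\B;J\rangle$, and this holds for any fully faithful functor $\A\to\B$. For a Morita equivalence $J\simeq\B$, which proves Morita invariance. In general there is a triangle $J\to\B\to\cC$ of $\B$-bimodules. Since $\cC\otimes_\B\cC\simeq\cC$, the equivalence \eqref{eqn-induction} also gives $X\langle\B;\cC\rangle\simeq X\langle\cC\rangle$.

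Let $K$ be a $\B$-bimodule with $K(b,a)\simeq0$ for all $a\in\A$. Apply \eqref{eqn-induction} to $\A'=\A\sqcup\B$ and to the bimodule $N$ with rows $\B(a,-)$ for $a\in\A$ and $K(b,-)$ for $b\in\B$. Then $\B\otimes_{\A'}N=J\oplus K$. The restriction of $N$ to $\A'$ is block triangular, and every cycle of a block triangular quiver stays in one diagonal block. Hence
$$X\langle\B;J\oplus K\rangle\simeq X\langle\B;J\rangle\oplus X\langle\B;K\rangle.$$
The triangle $J\to\B\to\cC$ is the realisation of split triangles $J\to J\oplus K_q\to K_q$ with $K_q=\cC[-1]^{\oplus q}$. So $X\langle\B;-\rangle$ takes it to a triangle.
\end{proof}

Let $Y$ be a smooth projective variety over $k$, and write $W_s\HH(Y)$ for $W_s\HH(\Perf Y)$. By Proposition \ref{prps-localising} and the argument of \cite{TT}, this satisfies Zariski descent. For a smooth commutative $k$-algebra $A$ there are natural isomorphisms $W_s\HH_b(A)\simeq W_s\Omega^b_A$ compatible with $R$ \cite[\S6]{KalHW}; see also \cite{Mao}. We obtain a spectral sequence
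\begin{equation}\label{eqn-hkr}
E_2=H^a(Y,W_s\Omega^b)\Longrightarrow W_s\HH_{b-a}(Y),
\end{equation}
whose differential $d_2$ changes $(a,b)$ by $(2,1)$. On sheaves $R$ is surjective. The map $C$ is Illusie's $\underline p$, which is injective \cite[I.3.4]{Ill}. By Ekedahl's duality \cite{Eke}, the modules $H^a(W_s\Omega^b)$ and $H^{d-a}(W_s\Omega^{d-b})$ have the same length, where $d=\dim Y$.

\subsection{Computations}

Let $k$ be algebraically closed.

\begin{exmpl}\label{exmpl-curves}
Let $Y$ be a curve of genus $g$. The sequence \eqref{eqn-hkr} degenerates. The modules $H^0(W_s\mathcal O)$ and $H^1(W_s\mathcal O)$ have lengths $s$ and $sg$. By duality $W_s\HH_j(Y)$ has length $sg$, $2s$, $sg$ for $j=1,0,-1$. The map $C$ is injective on $H^0(W_s\Omega^1)$, and $R$ is surjective on $H^1(W_s\mathcal O)$. By Corollary \ref{cor-goettsche}, the formula \eqref{eqn-goettsche} holds for all $n$ and $p$.

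Now let $g=1$ and $n=p$, and compare the graded pieces in Theorem \ref{theorem-filtration} with their dimensions in characteristic $0$. The dimensions agree unless $\lambda=(p)$ or $\lambda=(1^p)$. By (D2), $\HH^{[p]}$ is the cone of $C\colon W_1\HH\to W_2\HH$, so the piece for $(p)$ has dimension at least $d_j$ in degree $j$. The piece for $(1^p)$ has the extra summand $\LSym^p(k[-1])$. This is the weight $p$ part of the cohomology of $\mathbb G_a$, which contains the class of the Frobenius. So the associated graded has more homology than $\HH(\Gamma^p\Perf Y)$, and the filtration does not split.
\end{exmpl}

\begin{theorem}\label{theorem-k3}
Let $Y$ be a K3 surface and $\A=\Perf(Y)$. Put $\sigma_0=\infty$ if $Y$ has finite height, and let $\sigma_0$ be the Artin invariant if $Y$ is supersingular. Then \eqref{eqn-goettsche} gives the dimensions of $\HH_\bullet(\Gamma^n\A)$ for $n<p^{\sigma_0}$. For every $n\geq p^{\sigma_0}$ it fails, and in fact $\HH_{-1}(\Gamma^n\A)\neq0$.
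\end{theorem}
\begin{proof}
We use Illusie's computation \cite[II.7.2]{Ill}. If $Y$ has finite height, then $H^2(W\Omega^1)=0$. If $Y$ is supersingular, then $H^2(W\mathcal O)=k[[x]]$ with $Vx^i=x^{i+1}$, and $H^2(W\Omega^1)=k[[y]]$ with $V=0$. The differential sends $x^i$ to $0$ for $i<\sigma_0$ and to $y^{i-\sigma_0}$ otherwise. We have $W_s\Omega^1=W\Omega^1/(V^sW\Omega^1+dV^sW\mathcal O)$, and $H^2$ is right exact. So in both cases
\begin{equation}\label{eqn-length}
\operatorname{length}H^2(Y,W_s\Omega^1)=\max(0,\ s-\sigma_0).
\end{equation}

Since $H^1(\mathcal O)=0$, the modules $H^a(W_s\mathcal O)$ have lengths $s,0,s$ for $a=0,1,2$. By duality so do the modules $H^a(W_s\Omega^2)$. By \cite[I.3.9]{Ill}, the kernel of $W_{r+1}\Omega^1\to W_r\Omega^1$ is an extension of $\mathcal O/\mathcal O^{p^r}$ by $\Omega^1/B_r\Omega^1$. Both $\mathcal O/\mathcal O^{p^r}$ and $B_r\Omega^1$ are iterated extensions of $r$ copies of $\mathcal O/\mathcal O^p$. Hence the Euler characteristic of $W_s\Omega^1$, measured by length, is $s\chi(\Omega^1)=-20s$.

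Let $s\leq\sigma_0$. By \eqref{eqn-length} and duality, $H^0(W_s\Omega^1)$ and $H^2(W_s\Omega^1)$ vanish, so $H^1(W_s\Omega^1)$ has length $20s$. The sequence \eqref{eqn-hkr} lies in even total degrees and degenerates. Thus $W_s\HH_j(Y)$ has length $s,22s,s$ for $j=2,0,-2$ and vanishes otherwise. The map $C$ is injective on $W_s\HH_2=H^0(W_s\Omega^2)$, and $R$ is surjective on $W_s\HH_{-2}=H^2(W_s\mathcal O)$. Corollary \ref{cor-goettsche} with $a=\sigma_0$ gives the first claim.

Now let $\sigma_0$ be finite. For any $s$, the classes in $H^0(W_s\mathcal O)$ come from $W_s\HH(k)$ and so survive in \eqref{eqn-hkr}. This has two consequences. First, $E^0_s\neq0$ for all $s$. By expansion in base $p$, the algebra $\tSym\,E^0$ is then nonzero in every weight. Second, no differential hits $H^2(W_s\Omega^1)$, so $W_s\HH_{-1}(Y)=H^2(W_s\Omega^1)$. By \eqref{eqn-length}, the kernel of $R_{\sigma_0,-1}$ is nonzero. So $E^-$ contains a class of degree $-1$ and weight $p^{\sigma_0}$. By Theorem \ref{theorem-formula}, $\HH_{-1}(\Gamma^n\A)\neq0$ for all $n\geq p^{\sigma_0}$. On the other hand, the product \eqref{eqn-goettsche} for a K3 surface contains only even powers of $z$.
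\end{proof}

\begin{thebibliography}{BGMN21}

\bibitem[AB88]{AB} K.~Akin and D.~Buchsbaum, \emph{Characteristic-free representation theory of the general linear group II}, Adv. Math. \textbf{72} (1988), 171--210.

\bibitem[ABL25]{ABL} R.~Anno, V.~Baranovsky, and T.~Logvinenko, \emph{The Hochschild homology of a noncommutative symmetric quotient stack}, arXiv:2512.25039.

\bibitem[ABW82]{ABW} K.~Akin, D.~Buchsbaum, and J.~Weyman, \emph{Schur functors and Schur complexes}, Adv. Math. \textbf{44} (1982), 207--278.

\bibitem[BFK23]{BFK} P.~Belmans, L.~Fu, and A.~Krug, \emph{Hochschild cohomology of Hilbert schemes of points on surfaces}, arXiv:2309.06244.

\bibitem[BGMN21]{BGMN} C.~Barwick, S.~Glasman, A.~Mathew, and T.~Nikolaus, \emph{$K$-theory and polynomial functors}, arXiv:2102.00936.

\bibitem[BH26]{BH} T.~Bachmann and M.~J. Hopkins, \emph{Motivic Eilenberg--Mac Lane spaces at the characteristic}, arXiv:2611.02320.

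\bibitem[Car55]{Car} H.~Cartan, \emph{Alg\`ebres d'Eilenberg--MacLane et homotopie}, S\'eminaire H.~Cartan \textbf{7} (1954--55).

\bibitem[DKNP22]{DKNP} E.~Dotto, A.~Krause, T.~Nikolaus, and I.~Patchkoria, \emph{Witt vectors with coefficients and characteristic polynomials over non-commutative rings}, Compos. Math. \textbf{158} (2022), 366--408.

\bibitem[Don93]{Don} S.~Donkin, \emph{Invariant functions on matrices}, Math. Proc. Cambridge Philos. Soc. \textbf{113} (1993), 23--43.

\bibitem[EK17]{EK} A.~Evseev and A.~Kleshchev, \emph{Turner doubles and generalized Schur algebras}, Adv. Math. \textbf{317} (2017), 665--717.

\bibitem[Eke84]{Eke} T.~Ekedahl, \emph{On the multiplicative properties of the de Rham--Witt complex I}, Ark. Mat. \textbf{22} (1984), 185--239.

\bibitem[EO06]{EO} P.~Etingof and A.~Oblomkov, \emph{Quantization, orbifold cohomology, and Cherednik algebras}, Contemp. Math. \textbf{417} (2006), 171--182.

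\bibitem[FS97]{FS} E.~Friedlander and A.~Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. \textbf{127} (1997), 209--270.

\bibitem[Goe99]{Goe} P.~Goerss, \emph{Hopf rings, Dieudonn\'e modules, and $E_*\Omega^2S^3$}, Contemp. Math. \textbf{239} (1999), 115--174.

\bibitem[Hau15]{Hau} R.~Haugseng, \emph{Rectification of enriched $\infty$-categories}, Algebr. Geom. Topol. \textbf{15} (2015), 1931--1982.

\bibitem[Ill71]{IllC} L.~Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.

\bibitem[Ill79]{Ill} L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. \textbf{12} (1979), 501--661.

\bibitem[Jan03]{Jan} J.~C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Kal15]{KalT} D.~Kaledin, \emph{Trace theories and localization}, Contemp. Math. \textbf{643} (2015), 227--262.

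\bibitem[Kal18]{KalW} D.~Kaledin, \emph{Witt vectors as a polynomial functor}, Selecta Math. \textbf{24} (2018), 359--402, arXiv:1602.04254.

\bibitem[Kal19]{KalHW} D.~Kaledin, \emph{Hochschild--Witt complex}, Adv. Math. \textbf{351} (2019), 33--95, arXiv:1604.01588.

\bibitem[Mao24]{Mao} Z.~Mao, \emph{Noncommutative relative de Rham--Witt complex via the norm}, arXiv:2410.05998.

\bibitem[MM65]{MM} J.~Milnor and J.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem[Nor25]{Nor} V.~Nordstr\"om, \emph{A decomposition theorem for the Hochschild homology of symmetric powers of a dg category}, arXiv:2511.03269.

\bibitem[Sch70]{Sch} C.~Schoeller, \emph{\'Etude de la cat\'egorie des alg\`ebres de Hopf commutatives connexes sur un corps}, Manuscripta Math. \textbf{3} (1970), 133--155.

\bibitem[Tou18]{Tou} A.~Touz\'e, \emph{On the structure of graded commutative exponential functors}, arXiv:1810.01623.

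\bibitem[TT90]{TT} R.~Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990, 247--435.

\end{thebibliography}

\end{document}
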